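\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\setcitestyle{authoryear,round}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\vep}{\varepsilon}
\newcommand{\toi}{\to\infty}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{Limit laws of the total claim amount for nonlinear marked Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit laws of the total claim amount when claims arrive according to a nonlinear marked Hawkes process, which has no Poisson cluster representation. If the claims or their influence on the future have infinite variance, the total claim amount behaves like a Poisson sum in which each claim is augmented by the mean cost of its consequences. We prove this for contractive models with excitation and inhibition, and for concave rate functions in their whole stability region, with no regular variation or decay rate assumed. For excitatory models we obtain a necessary and sufficient condition for convergence. Several models are treated explicitly. Saturation changes the index of the stable limit, and inhibition can skew the limit totally to the left.
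\end{abstract}

\maketitle

\section{Introduction}

In the Cram\'er--Lundberg model, the long term fluctuations of an insurance portfolio are completely described by the theory of independent sums. Much less is known when claims affect the arrival of later claims. The standard model of such feedback is a marked point process $N=\sum_k\delta_{\tau_k,A^k}$ with conditional intensity
\[
\lambda_t=\phi\Big(\sum_{\tau_k<t}h(t-\tau_k,A^k)\Big)\,,
\]
and the quantity of interest is the total claim amount
\[
S(t)=\sum_{\tau_k\le t}f(A^k)\,.
\]
The mark $A^k$ determines both the size of the claim and its influence on the future.

For affine $\phi$, the process is a union of independent clusters \citep{HO}. \citet{BWZ} used this to prove Gaussian and stable limit theorems for $S(t)$. Later work with heavy tails, on large deviations \citep{BCW,BW}, multivariate clusters \citep{BLWZ} and the critical case \citep{Tal}, also concerns linear models. Saturation and inhibition require a nonlinear $\phi$, and then there are no independent clusters. For nonlinear models, stability goes back to \citet{BM}, and central limit theorems were proved by \citet{Zhu}, \citet{CGMT}, \citet{Mas} and \citet{CW}, among others. These concern unmarked processes or marks with finite variance. \citet{BWZ} remark that the martingale approach does not seem to extend easily to heavy tails, and we are not aware of a stable limit theorem for the nonlinear model.

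Our aim is to find the limit laws of $S(t)$ in this case. Let $\mu$ be the mean claim size and $\lambda_*$ the long run arrival rate. Let $r_s(a)$ be the expected net number of additional claims which a claim with mark $a$ causes within time $s$, starting from an empty history. We show that, when the variance is infinite, $S(t)$ fluctuates like
\begin{equation}\label{e:intro}
\sum_{\Gamma_i\le t}\big(f(A_i)+\mu\,r_{t-\Gamma_i}(A_i)\big)\,,
\end{equation}
where $(\Gamma_i,A_i)$ is an independently marked \emph{Poisson} process of rate $\lambda_*$ (Theorem~\ref{t:main}). This holds under a contraction condition for kernels of either sign. It also holds for every stable model with $h\ge0$ and concave Lipschitz $\phi$, however strong the interaction. For excitatory models, including all the concave ones, the result is an equivalence: under any normalization and along any sequence of times, $S(t)$ has a limit law if and only if \eqref{e:intro} has one (Theorem~\ref{t:iff}). Under a mild condition on the delays, this becomes a domain of attraction criterion for one random variable. For monotone kernels and concave or sigmoid $\phi$, that variable is
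\[
Y=f(A)+\mu\int_0^\infty\big(m(h(u,A))-m(0)\big)\,du\,,
\]
where $m(y)$ is the long run arrival rate under a constant external input $y$ (Theorem~\ref{t:stable} and Proposition~\ref{p:adiab}).

The model is introduced in Section~\ref{s:model}. In Section~\ref{s:resp} we show that the response to a claim is finite and, for an influential claim, nearly independent of the past. These two facts take the place of the cluster representation. Section~\ref{s:clt} treats finite variance, and Section~\ref{s:inf} contains the main theorems. In Section~\ref{s:app} we derive stable limits and compute them for special models.

\section{The general nonlinear marked Hawkes model}\label{s:model}

Let $Q$ be a distribution on a Polish space $\bS$, and let $A$ denote a generic mark with law $Q$, independent of everything else. For a measurable $f:\bS\to[0,\infty)$ put $X=f(A)$, and assume $\mu=\EE X\in(0,\infty]$. The kernel $h:(0,\infty)\times\bS\to\RR$ is measurable, and we write $h_a=h(\cdot,a)$. The rate function $\phi:\RR\to[0,\infty)$ is Lipschitz and nonconstant, with $\nu=\phi(0)>0$. The letters $c,C$ denote positive constants which may change from line to line. Set
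\[
\Delta_y(x)=\phi(x+y)-\phi(x)\,,\qquad \omega(y)=\sup_{x\in\RR,\ |y'|\le|y|}|\Delta_{y'}(x)|\,.
\]
The modulus $\omega$ is subadditive, and $c(|y|\wedge1)\le\omega(y)\le C|y|$. We measure the influence of a mark by
\[
H(u,a)=\omega(h(u,a))\,,\qquad \kappa_s(a)=\int_0^sH(u,a)\,du\,,\qquad \kappa=\EE\kappa_\infty(A)\,.
\]
We also write $p(u)=\EE H(u,A)$ and $\bar p(u)=\int_u^\infty p$. Throughout the paper we assume $\kappa<\infty$ and one of the following two conditions.
\begin{itemize}
\item[\bf(L)] $\kappa<1$. Moreover, either $\phi$ is $C^1$, or $\phi$ is $C^1$ outside a finite set and the level sets $\{h=y\}$, $y\ne0$, are $\mathrm{Leb}\times Q$-null.
\item[\bf(C)] $h\ge0$, $\phi$ is concave and nondecreasing on $[0,\infty)$, and
\[
c_\phi\,\EE\int_0^\infty h(u,A)\,du<1\,,\qquad c_\phi=\lim_{x\toi}\phi(x)/x\,.
\]
Here $0\cdot\infty=0$, and by convention $\phi=\nu$ on $(-\infty,0]$.
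\end{itemize}
Discarding a null set of marks, we may assume that $\kappa_\infty(a)<\infty$ for all $a$.

We use the Poisson embedding, as in \citet{BM}. Let $\pi$ be a Poisson process on $(0,\infty)^2\times\bS$ with intensity $ds\,dz\,Q(da)$ and filtration $(\cF_s)$. A predictable process $\lambda$ \emph{generates} the point process $\pi(ds,(0,\lambda_s],da)$. A \emph{field} is a measurable function $e$ on $[0,\infty)$, nonnegative under (C), such that
\[
\|e\|_T=\int_0^T\omega(e(u))\,du<\infty\qquad\text{for all }T<\infty\,.
\]
We write $\theta_ue=e(u+\cdot)$. The process $N^e$ with external field $e$ is generated by $\lambda^e_s=\phi(x^e_s)$, where $x_s^e=\xi^e_s(0)$ and
\begin{equation}\label{e:xi}
\xi^e_s(w)=e(s+w)+\int_{(0,s)\times\bS}h(s+w-u,a)\,N^e(du,da)\,,\qquad w\ge0\,.
\end{equation}
Given $\cF_s$, the process after time $s$ is again of this type, with field $\xi^e_s$. We drop the superscript when $e=0$. Thus $N$ starts from an empty history, and $S(t)=\int_{(0,t]\times\bS}f(a)N(ds,da)$. We write $N^e(T)$ for the number of points up to time $T$.

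The process $N^e$ is constructed point by point. It is dominated by the linear Hawkes process with baseline $\nu+\omega(e)$ and kernel $H$. Since $p$ is integrable, the latter has finite mean on bounded intervals, so there is no explosion. Two further standard comparisons will be used. First, the intensity of the discrepancy $D=|N^{e+h_A}-N^e|$ is at most $H(u,A)+\int H(u-w,a)D(dw,da)$. Hence, whatever $e$ is, $D$ can be embedded in a linear Hawkes cluster with kernel $H$. Second, if $h\ge0$ and $\phi$ is nondecreasing, then $N^e$ increases with $e$, with $h$, and when points are added to $\pi$.

\subsection{Some special models}

\subsubsection{Contractive models}
The condition $\kappa<1$ is implied by the usual contraction condition $\mathrm{Lip}(\phi)\,\EE\int|h(u,A)|du<1$. It is weaker, since for bounded $\phi$ it allows $\EE\int|h(u,A)|du=\infty$. Typical rate functions under (L) are sigmoids and the rectifier $(\nu+x)_+$.

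\subsubsection{Concave models}
Condition (C) covers the subcritical linear model. It also covers $\phi(x)=\nu+\min(bx,M)$ and $\phi(x)=\nu+b\log(1+x)$ for every $b>0$, so $\kappa$ may be arbitrarily large. Concave rate functions were used to prove stability without contraction by \citet{Kar}.

Our conditions describe the whole stability region of concave models. If $c_\phi\EE\int h\ge1$, then $\EE\lambda_t\toi$ by comparison with a linear process. If $\kappa=\infty$, the points of $\pi$ below the level $\nu$ already force $x_t\toi$ in probability or $\EE\lambda_t\toi$.

\subsubsection{Excitatory models}
We call a model satisfying (L) or (C) \emph{excitatory} if $h\ge0$, $\phi$ is nondecreasing, and for some $x_0,c>0$
\begin{equation}\label{e:exc}
\Delta_y(x)\ge c\,\omega(y)\,,\qquad 0\le x\le x_0\,,\ y\ge0\,.
\end{equation}
The logistic and softplus functions satisfy \eqref{e:exc}. Every model in (C) is excitatory. Indeed, take $x_0$ with $\phi(2x_0)>\phi(x_0)$. Then $\Delta_y(x)\ge\Delta_y(x_0)$, and the right hand side is bounded below both by $c(y\wedge x_0)$ and by $\omega(y)-\omega(x_0)$.

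\section{Response to a claim}\label{s:resp}

For fields $e,g$ define
\begin{gather*}
V_T(e)=\EE N^e(T)\,,\qquad R_T(e,g)=V_T(e+g)-V_T(e)\,,\\
r_T(a)=R_T(0,h_a)\,,\qquad \chi_T(e)=1+\int R_T(e,h_a)\,Q(da)\,.
\end{gather*}
Thus $\chi_T(e)$ is the mean effect on the count of inserting one typical claim.

\subsection{Finiteness of the response}

Under contraction, the next bound is familiar from \citet{HHKR} and \citet{CMR}. Under (C) it rests on diminishing returns, a property known for threshold models on networks from \citet{MR}, and on the exact identity \eqref{e:ident}.

\begin{lemma}\label{l:one}
There is an integrable function $\rho\ge0$ such that, for all fields $e$ and all $u>0$,
\[
\EE|\lambda^{e+h_A}_u-\lambda^e_u|\le\rho(u)\,,\qquad \EE\lambda_u\le\Lambda:=\nu\chi_*\,,\qquad\text{where }\chi_*=1+\int_0^\infty\rho\,.
\]
Under {\rm(L)} one can take $\rho=\sum_{j\ge1}p^{*j}$. Under {\rm(C)} one can take $\rho(u)=\EE(\lambda_u^{h_A}-\lambda_u)$, and then
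\begin{equation}\label{e:ident}
\EE\lambda_t=\nu+\nu\int_0^t\rho(u)\,du\,.
\end{equation}
\end{lemma}

\begin{proof}
Under (L), both bounds follow from the comparisons with the linear model.

Assume (C). Given $N^e$ and $A$, generate a process $D^e$ from an independent copy of $\pi$, the same copy for all $e$, with the intensity
\[
\phi\Big(x^e_u+h_A(u)+\int_{(0,u)\times\bS} h(u-w,a)D^e(dw,da)\Big)-\phi(x_u^e)\,.
\]
The pair $(N^e,D^e)$ has the same intensities as $(N^e,N^{e+h_A}-N^e)$, and hence the same law. We have $x^e\ge x^0$, and the increments of $\phi$ decrease. Induction over the points of $D^0$ therefore gives $D^e\le D^0$, with the same order between the intensities. This proves the first bound.

Write $v_t=\EE\lambda_t$. Conditioning on the first point of $N$ gives
\[
v_t=\nu\exp(-\nu t)+\int_0^t\nu\exp(-\nu(t-u))\,(v_u+\rho(u))\,du\,.
\]
The function $\rho$ is locally integrable by the linear comparison, so differentiation yields \eqref{e:ident}. In particular, $v$ is finite and nondecreasing.

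It remains to show that $v$ is bounded. For $M>0$, the function $\omega_M(y)=\Delta_y(M)$ is subadditive on $[0,\infty)$. As $M\toi$, it decreases to $c_\phi y$. By dominated convergence,
\begin{equation}\label{e:kM}
\kappa^{(M)}:=\EE\int_0^\infty\omega_M(h(u,A))\,du\ \downarrow\ \kappa^{(\infty)}:=c_\phi\,\EE\int_0^\infty h(u,A)\,du<1\,.
\end{equation}
From $\phi\le\phi(M)+\omega_M$ we get $v_t\le\phi(M)+\kappa^{(M)}v_t$. Taking $M$ large completes the proof.
\end{proof}

Put $\bar\rho(\ell)=\int_\ell^\infty\rho$. The following variation of constants formula reduces any perturbation to a sum of single insertions.

\begin{lemma}\label{l:pert}
Let $\hat N$ be generated by a predictable process $\hat\lambda$ with locally integrable mean. For a field $e$, define $\hat\xi$ by \eqref{e:xi} with $\hat N$ in place of $N^e$, and let $\beta_u=\phi(\hat\xi_u(0))-\hat\lambda_u$. Then
\begin{align}
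\EE|\lambda^e_T-\hat\lambda_T|&\le\EE|\beta_T|+\int_0^T\rho(T-u)\,\EE|\beta_u|\,du\,,\label{e:pert}\\
V_T(e)-\EE\hat N(T)&=\int_0^T\EE\big[\beta_u\,\chi_{T-u}(\hat\xi_u)\big]\,du\,.\label{e:pert2}
\end{align}
\end{lemma}

\begin{proof}
Let $N^{[u]}$ equal $\hat N$ on $(0,u]$ and follow the Hawkes dynamics with field $e$ afterwards, so that $N^{[0]}=N^e$. Call a point $(u,z,a)$ of $\pi$ a switch if $z$ lies between $\hat\lambda_u$ and $\hat\lambda_u+\beta_u$. Switches have intensity $|\beta_u|$, so only finitely many occur before $T$.

The process $N^{[u]}$ agrees with $\hat N$ until the first switch after $u$. Hence $u\mapsto N^{[u]}$ changes only at switches. Once $u$ has passed the last switch before $T$, its intensity at time $T$ is $\hat\lambda_T+\beta_T$. At a switch $(u,z,a)$, the two versions agree before $u$, and exactly one of them contains $(u,a)$. After $u$ they are driven by the fields $\hat\xi_u+h_a$ and $\hat\xi_u$. Telescoping gives
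\[
\lambda^e_T-\hat\lambda_T=\beta_T+\sum_{\text{switches }(u,z,a),\ u<T}\operatorname{sgn}(\beta_u)\big(\lambda_{T-u}^{\hat\xi_u+h_a}-\lambda_{T-u}^{\hat\xi_u}\big)\,,
\]
where the terms of the sum are computed from $\pi$ shifted by $u$. The Mecke formula and Lemma~\ref{l:one} give \eqref{e:pert}. Taking expectations without absolute values and integrating over $T$ gives \eqref{e:pert2}.
\end{proof}

Apply the lemma to $\hat N=N^e$ and the field $e+g$. We obtain
\begin{equation}\label{e:duh}
R_T(e,g)=\int_0^T\EE\big[\Delta_{g(u)}(x_u^e)\,\chi_{T-u}(\xi_u^e+\theta_ug)\big]\,du\,.
\end{equation}
Lemmas~\ref{l:one} and \ref{l:pert} also give $|\chi_T|\le\chi_*$ and
\begin{align}
\EE|N^e-N^{\tilde e}|(T)&\le\chi_*\|e-\tilde e\|_T\,,\label{e:lip}\\
|R_T(e,g)-R_{s+\ell}(e,g)|&\le\bar\rho(\ell)\|g\|_s+\chi_*\int_s^T\omega(g(u))\,du\,,\quad T\ge s+\ell\,,\label{e:tail}\\
|\chi_T(e)-\chi_T(\tilde e)|&\le2\bar\rho(\ell)+2\chi_*\|e-\tilde e\|_\ell\,.\label{e:chi}
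\end{align}
For \eqref{e:chi}, replace $T$ by $T\wedge\ell$ using Lemma~\ref{l:one}, and then apply \eqref{e:lip}. In particular $|r_T(a)|\le\chi_*\kappa_T(a)$, and the limits $r_\infty$ and $\chi_\infty$ exist.

\subsection{Loss of memory}

For $k\in(0,\infty]$ define the truncated kernel and the mean discarded influence by
\[
h'(u,a)=h(u,a)\1_{\kappa_u(a)\le k}\,,\qquad \eta_k=\EE(\kappa_\infty(A)-k)_+\,.
\]
From now on, \emph{a prime marks the objects of the model with kernel $h'$}, driven by the same $\pi$. The preceding results apply to this model. Its constants are at most $\chi_*$ and $\Lambda$, by monotonicity and \eqref{e:ident} in the case (C).

Let $N^{(s)}$ be the untruncated process started from an empty history at time $s$. Apply \eqref{e:pert} from time $s$ on, with $\hat N=N'$ and $e=0$. Then $\EE|\beta_u|\le\Lambda(\bar p(u)+\eta_k)$, so
\begin{equation}\label{e:forget}
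\EE|\lambda'_{s+u}-\lambda^{(s)}_{s+u}|\le\delta(u)+\chi_*\Lambda\eta_k\,,\qquad \delta=\Lambda(\bar p+\rho*\bar p)\,.
\end{equation}
The function $\delta$ is bounded and vanishes at infinity. For $s=0$ the term $\delta(u)$ is absent. Summing over the points in which the two processes differ, we get
\begin{multline}\label{e:forget2}
\EE\,\omega\big(\xi'_{s+u}(w)-\xi^{(s)}_{s+u}(w)\big)\le\Lambda(\bar p(u)+\eta_k)\\
+\int_0^up(u+w-v)\big(\delta(v)+\chi_*\Lambda\eta_k\big)dv\longrightarrow0
\end{multline}
as $u,k\toi$, uniformly in $s,w\ge0$. We also have
\begin{equation}\label{e:rhotail}
\limsup_{k\toi}\bar\rho\,'(\ell)\le\bar\rho(\ell)\,.
\end{equation}
Under (L) this is clear. Under (C), use \eqref{e:ident} and \eqref{e:forget} to get $\nu\bar\rho\,'(\ell)\le\Lambda-\EE\lambda'_\ell\le\nu\bar\rho(\ell)+\chi_*\Lambda\eta_k$.

\begin{lemma}\label{l:erg}
The limit $\lambda_*=\lim_t\EE\lambda_t$ exists and is positive, and $|\EE\lambda_t-\lambda_*|\le\delta(t)$. The family $(\lambda_s)_{s>0}$ is uniformly integrable. If $w_n$ are deterministic functions with $\sup_n\int|w_n|<\infty$ and $\sup_s|w_n(s)|\to0$, then
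\[
\EE\Big|\int w_n(s)(\lambda_s-\lambda_*)\,ds\Big|\to0\,.
\]
\end{lemma}

\begin{proof}
By \eqref{e:forget} with $k=\infty$, for $s\ge\ell$ the variable $\lambda_s$ is within $\delta(\ell)$ in $L^1$ of $\lambda_s^{(s-\ell)}$. The latter process is stationary and $\ell$-dependent, with the marginal law of $\lambda_\ell$. This gives the existence of $\lambda_*$ and the rate. The inequality $\nu\le\lambda_t+\omega(x_t)$ gives $\nu\le\lambda_*(1+\kappa)$.

For $s\le\ell$, the variable $\lambda_s$ is stochastically smaller than the intensity at time $\ell$ of the dominating linear process, which is integrable. Together with the approximation above, this proves uniform integrability.

For the last claim, discard $s\le\ell$ and replace $\lambda_s$ by $\lambda_s^{(s-\ell)}\wedge M$. The resulting integral has variance at most $2\ell M^2\sup|w_n|\int|w_n|$. Let $n\toi$, then $M\toi$, then $\ell\toi$.
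\end{proof}

The next lemma deals with the kinks of $\phi$. Put
\[
\zeta(x_1,x_2)=\sup_{y\ne0}|\Delta_y(x_1)-\Delta_y(x_2)|/\omega(y)\le2\,.
\]

\begin{lemma}\label{l:kink}
We have $\sup_s\EE\,\zeta(x'_{s+u},x^{(s)}_{s+u})\to0$ as $u,k\toi$.
\end{lemma}

\begin{proof}
Suppose that the a.e.\ derivative of $\phi$ is continuous at $x$. Then $\zeta$ is continuous at $(x,x)$. To see this, bound the numerator by $|y|$ times the local oscillation of the derivative when $|y|\le\vep$, and by $2\omega(x_1-x_2)$ otherwise. Only countably many points $x$ are exceptional.

By \eqref{e:forget2}, $x'_{s+u}-x^{(s)}_{s+u}\to0$ in probability. Moreover, $x^{(s)}_{s+u}$ has the law of $x_u$, and these laws are tight because
\[
\PP(|x_u|>M^2)\le\Lambda\int_0^\infty\PP(|h(w,A)|>M)\,dw+C/M\,.
\]
If $\phi$ is $C^1$, the lemma follows.

Otherwise, let $q(w)=\PP(h(w,A)\ne0)$. If $\int q<\infty$, then $\PP(x'_{s+u}\ne x^{(s)}_{s+u})$ is at most
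\[
\Lambda\int_u^\infty q+\Lambda\int_0^\infty\PP(h(w,A)\ne h'(w,A))\,dw+(q*\delta)(u)+C\eta_k\,,
\]
which tends to zero. If $\int q=\infty$, it suffices to show that the limit laws of $x_u$ have no atoms, that is,
\begin{equation}\label{e:atom}
\lim_{\vep\to0}\limsup_{u\toi}\PP(|x_u-x|<\vep)=0\,,\qquad x\in\RR\,.
\end{equation}

Assume (C). The set $G=\{(w,a):w<\ell,\ h(w,a)>2\vep\}$ has arbitrarily large measure $|G|$ when $\ell$ is large and $\vep$ is small. For $u>\ell$, add to $\pi$ a uniform point of $\{(u-w,z,a):(w,a)\in G,\ z\le\nu\}$. This changes the law of $\pi$ by at most $(\nu|G|)^{-1/2}$ in total variation. It turns $x_u$ into some $x_u^+>x_u+2\vep$. Hence
\[
\PP(|x_u-x|<\vep)\le\PP(x_u<x+\vep)-\PP(x_u^+<x+\vep)\le(\nu|G|)^{-1/2}\,.
\]

Assume (L). Let $J$ be the number of points $(s,a)$ of $N$ with $u-\ell<s<u$ and $h(u-s,a)\ne0$. Its compensator $\Xi=\int_0^\ell q(w)\lambda_{u-w}dw$ satisfies $\EE[\Xi;J=0]\le1$. By Lemma~\ref{l:erg}, $\Xi\toi$ in probability as $\ell\toi$, uniformly in $u>\ell$. So we can fix $\ell$ such that $\PP(J=0)$ is small.

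By uniform integrability, we can then fix $M$ such that, with high probability, these $J$ points all come from points of $\pi$ with $z\le M$. On these two events, $x_u$ is an $\cF_{u-\ell}$-measurable variable plus the sum over a nonempty subset of a Poisson number of i.i.d.\ variables. These variables are independent of $\cF_{u-\ell}$. Their law does not depend on $u$, and it is atomless by the assumption on level sets. Conditioning on their number and taking a union bound over the subsets gives \eqref{e:atom}.
\end{proof}

We can now prove the key estimate. For a field of large total influence, the response hardly depends on the past or on the truncation.

\begin{prop}\label{p:self}
For every $\vep>0$ there is $C_\vep$ such that, for all $k\ge C_\vep$, all $s,T>0$ and all fields $g$ with $\|g\|_T\le k$,
\[
\EE\Big[\lambda'_s\,\big|R'_T(\xi'_s,g)-R_T(0,g)\big|\Big]\le\vep\|g\|_T+C_\vep\,.
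\]
\end{prop}

\begin{proof}
The absolute value is at most $2\chi_*\|g\|_T$, and
\[
\EE(\lambda'_s-M)_+\le\EE(\lambda_s-M)_++\chi_*\Lambda\eta_k\,.
\]
By uniform integrability, it therefore suffices to prove the bound without the factor $\lambda'_s$. We may assume that $g=0$ after time $T$.

\emph{Step 1.} We claim that
\begin{equation}\label{e:step1}
\EE\big|\chi'_T(\xi'_{s+u}+\gamma)-\chi_T(\xi^{(s)}_{s+u}+\gamma)\big|\to0\,,\qquad u,k\toi\,,
\end{equation}
uniformly in $s$, $T$ and fields $\gamma$ with $\int_0^\infty\omega(\gamma)\le k$. By Lemma~\ref{l:one} and \eqref{e:rhotail}, it is enough to consider $T\le\ell$ for a fixed $\ell$. By \eqref{e:lip} and \eqref{e:forget2}, we may then replace $\xi'_{s+u}$ by $\xi^{(s)}_{s+u}$.

For a field $e$, we have $\chi_T(e)-\chi'_T(e)=\EE(W-W')$, where $W=N^{e+h_A}(T)-N^e(T)$ and $W'$ is its truncated counterpart. Both $|W|$ and $|W'|$ are stochastically bounded by one integrable variable, namely the number of points of a linear cluster up to time $\ell$. Moreover, $W=W'$ unless $A$, or a mark of $N^e$ or $N^{e+h_A}$ in $(0,\ell]$, has $\kappa_\infty>k$. Thus
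\[
\PP(W\ne W')\le C_\ell(1+\|e\|_\ell)\,\PP(\kappa_\infty(A)>k)\,.
\]
For $e=\xi^{(s)}_{s+u}+\gamma$ we have $\EE\|e\|_\ell\le\Lambda\kappa\ell+k$. Since $k\PP(\kappa_\infty(A)>k)\to0$, the claim follows by uniform integrability.

\emph{Step 2.} Split $g=g_1+g_2$ with $g_1=g\1_{[0,u_0]}$, so that
\[
R_T(e,g)=R_T(e,g_2)+R_T(e+g_2,g_1)\,.
\]
Apply \eqref{e:duh} to $N'$ and to $N^{(s)}$, conditionally on $\cF_s$. It shows that $\EE|R'_T(\xi'_s,g_2)-R_T(0,g_2)|$ is at most
\begin{multline*}
\int_{u_0}^\infty\omega(g(u))\,\EE\Big[\chi_*\zeta(x'_{s+u},x^{(s)}_{s+u})\\
+\big|\chi'_{T-u}(\xi'_{s+u}+\theta_ug)-\chi_{T-u}(\xi^{(s)}_{s+u}+\theta_ug)\big|\Big]du\,.
\end{multline*}
By Lemma~\ref{l:kink} and \eqref{e:step1}, we can fix $u_0$ such that this is at most $\vep\|g\|_T$ for all large $k$.

\emph{Step 3.} It remains to compare $R'_T(\xi'_s+g_2,g_1)$ with $R_T(g_2,g_1)$. By \eqref{e:tail} and \eqref{e:rhotail}, we can fix $\ell$ such that replacing $T$ by $T_0=T\wedge(u_0+\ell)$ costs at most $\vep\|g\|_T$ for all large $k$. What is left consists of the two differences $V'_{T_0}(\xi'_s+\gamma)-V_{T_0}(\gamma)$, with $\gamma=g$ and $\gamma=g_2$. Remove $\xi'_s$ by \eqref{e:lip}, and then change the kernel by \eqref{e:pert}. Each difference has $L^1$ norm at most
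\[
\chi_*\EE\|\xi'_s\|_{T_0}+\chi_*\eta_kV'_{T_0}(\gamma)\le\chi_*\Lambda\kappa T_0+\chi_*\eta_k(\Lambda T_0+\chi_*\|g\|_T)\,.
\]
Since $T_0\le u_0+\ell$ and $\eta_k\to0$, the proof is complete.
\end{proof}

\section{Central limit theorem}\label{s:clt}

Write $\tilde N(ds,da)=N(ds,da)-\lambda_s\,ds\,Q(da)$. We use the Clark--Ocone formula of \citet[Theorem 1.1]{LP}. It states that a square integrable functional $F$ of $\pi$ equals its mean plus the integral of $\EE[D_{s,z,a}F\mid\cF_{s-}]$ against the compensated Poisson measure. Here $D_{s,z,a}F$ is the change in $F$ caused by adding the point $(s,z,a)$.

\begin{lemma}\label{l:mart}
If $\EE[X^2+\kappa_\infty(A)^2]<\infty$, then
\[
S(t)-\EE S(t)=\int_0^t\int_{\bS}\big(f(a)+\mu R_{t-s}(\xi_s,h_a)\big)\,\tilde N(ds,da)\,.
\]
\end{lemma}

\begin{proof}
Adding $(s,z,a)$ has no effect if $z>\lambda_s$. If $z\le\lambda_s$, it adds the claim $f(a)$ and replaces $\xi_s$ by $\xi_s+h_a$, which gives the stated integrand. By \eqref{e:lip},
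\[
\EE\big[|D_{s,z,a}S(t)|\bigm|\cF_{s-}\big]\le\1_{z\le\lambda_s}\big(f(a)+\mu\chi_*\kappa_\infty(a)\big)\,.
\]
Applying the formula to $S(t)\wedge j$ shows that these variables have bounded variances. Hence $S(t)\in L^2$, and the formula applies to $S(t)$.
\end{proof}

For unmarked contractive models, the next result is contained in \citet{CW}. We include it because it complements the infinite variance theorems and also covers (C).

\begin{prop}\label{p:clt}
If $\EE[X^2+\kappa_\infty(A)^2]<\infty$, then $(S(t)-\EE S(t))/\sqrt t\cid N(0,\sigma^2)$ for some $\sigma^2\ge0$. For excitatory models, $\sigma^2\ge\lambda_*\EE X^2>0$.
\end{prop}

\begin{proof}
The integrand in Lemma~\ref{l:mart} is bounded by $f(a)+\mu\chi_*\kappa_\infty(a)$, so the Lindeberg condition holds. By the martingale central limit theorem \citep[Section VIII.3]{JS}, it suffices to show that $t^{-1}\int_0^tW_s\,ds$ converges in probability to a constant, where
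\[
W_s=\lambda_s\int\big(f(a)+\mu R_{t-s}(\xi_s,h_a)\big)^2Q(da)\,.
\]
Define $W^{u,\ell}_s$ by replacing $\lambda_s$, $\xi_s$ and $t-s$ with $\lambda_s^{(s-u)}$, $\xi_s^{(s-u)}$ and $\ell$. Use \eqref{e:lip}--\eqref{e:forget2}, uniform integrability and dominated convergence in $a$ to get
\[
\lim_{\ell\toi}\limsup_{u\toi}\ \sup_{t}\sup_{u\le s\le t-\ell}\EE|W_s-W_s^{u,\ell}|=0\,.
\]
Each $W^{u,\ell}$ is stationary, integrable and $u$-dependent, and so obeys the law of large numbers in $L^1$. The required convergence follows. In the excitatory case, $R_{t-s}(\xi_s,h_a)\ge0$.
\end{proof}

\section{Infinite variance limits}\label{s:inf}

Assume from now on that
\begin{equation}\label{e:infvar}
\EE[X^2+\kappa_\infty(A)^2]=\infty\,.
\end{equation}
Take any sequences $t_n\toi$ and $b_n>0$. To allow $\mu=\infty$, put $\mu_n=\EE[X\wedge b_n]$ and
\[
Y_{n,s}(a)=f(a)+\mu_nr_s(a)\,,\qquad Z_{n,s}(a)=f(a)+\mu_n\kappa_s(a)\,.
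\]
For a Poisson process $(\Gamma_i,A_i)$ with intensity $\lambda_*\,ds\,Q(da)$, let
\[
\tilde S_n=\sum_{\Gamma_i\le t_n}Y_{n,t_n-\Gamma_i}(A_i)\,.
\]
The variable $\tilde S_n/b_n$ is compound Poisson with L\'evy measure
\[
\Pi_n(dy)=\lambda_*\int_0^{t_n}\PP\big(Y_{n,s}(A)/b_n\in dy\big)\,ds\,.
\]
Define $\Pi^Z_n$ in the same way from $Z_{n,s}$. The following condition says that $b_n$ is not too small:
\begin{equation}\label{e:T}
\sup_n\int(1\wedge y^2)\,\Pi_n^Z(dy)<\infty\,,\qquad\lim_{L\toi}\limsup_{n\toi}\Pi_n^Z(L,\infty)=0\,.
\end{equation}

\subsection{Reduction to a Poisson sum}

Let $d$ denote the L\'evy distance between the laws of two random variables.

\begin{thm}\label{t:main}
Assume {\rm(L)} or {\rm(C)}, together with \eqref{e:infvar} and \eqref{e:T}. Then there are constants $c_n$ such that
\[
d\Big(\frac{S(t_n)-c_n}{b_n},\frac{\tilde S_n}{b_n}\Big)\to0\,.
\]
\end{thm}

\begin{proof}
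Write $t=t_n$, $b=b_n$ and $k_n=b/\mu_n$. The first part of \eqref{e:T} forces $b\toi$. We also have
\begin{equation}\label{e:small}
t/k_n^2\to0\,.
\end{equation}
Indeed, if $\EE X^2=\infty$, then $\mu_n^2=o(\EE[X^2\wedge b^2])$, while $tb^{-2}\EE[X^2\wedge b^2]$ is bounded. Otherwise $\mu_n\to\mu<\infty$ and $\EE\kappa_\infty(A)^2=\infty$. Then $tb^{-2}\EE[b^2\wedge\mu_n^2\kappa_{t/2}(A)^2]$ is bounded, while the expectation tends to infinity.

\emph{Step 1: truncation.} Fix $L\ge1$ and truncate the kernel at $k=Lk_n$. Put $f'=f\wedge Lb$ and $\mu'=\EE f'(A)$, and let $S'$ be the sum of the claims $f'$ over the points of $N'$ in $(0,t]$. We have $S'=S(t)$ unless $N$ has a point $(s,a)$ with $Z_{n,t-s}(a)>Lb$. Hence
\begin{equation}\label{e:trunc}
\PP(S'\ne S(t))\le C\,\Pi^Z_n(L,\infty)\,,
\end{equation}
where $C$ does not depend on $L$. By Lemma~\ref{l:mart}, $S'-\EE S'=\int\Psi\,d\tilde N'$, where
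\[
\Psi_s(a)=f'(a)+\mu'R'_{t-s}(\xi'_s,h'_a)\,.
\]
We compare $\Psi$ with the deterministic function
\[
\psi_s(a)=f'(a)+\mu_nR_{t-s}(0,h'_a)\,.
\]
Both are bounded by $C_L(b\wedge Z_{n,t-s}(a))$. Moreover, $\psi_s(a)=Y_{n,t-s}(a)$ whenever $Z_{n,t-s}(a)\le Lb$.

\emph{Step 2: removing the dependence on the past.} We show that
\begin{equation}\label{e:L2}
b^{-2}\,\EE\int_0^t\int_{\bS}\lambda'_s\,(\Psi_s(a)-\psi_s(a))^2\,Q(da)\,ds\to0\,.
\end{equation}
In the obvious shorthand, $\Psi-\psi=\mu_n(R'-R)+(\mu'-\mu_n)R'$. Put $\hat\kappa=\|h'_a\|_{t-s}=\kappa_{t-s}(a)\wedge k$. By Proposition~\ref{p:self}, for large $n$,
\[
\EE[\lambda'_s(R'-R)^2]\le2\chi_*\hat\kappa\,(\vep\hat\kappa+C_\vep)\,.
\]
The first term therefore contributes at most
\[
\vep\,C_L\int(1\wedge y^2)\,\Pi^Z_n(dy)+C\,C_\vep\,t/k_n^2\,.
\]
This is negligible by \eqref{e:T} and \eqref{e:small}, since $\vep$ is arbitrary.

For the second term, $0\le\mu'-\mu_n\le Lb\,\PP(X>b)\le C_Lb/t$, and also $\mu'\le L\mu_n$. Thus $|(\mu'-\mu_n)R'|/b\le C_L(1\wedge\kappa_\infty(a)/t)$. Its contribution is at most $C_L\,t\,\EE[1\wedge(\kappa_\infty(A)/t)^2]$, which tends to zero because $\kappa<\infty$. This proves \eqref{e:L2}. Consequently,
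\[
(S'-\EE S')/b=M_n(t)+o_P(1)\,,\qquad M_n(u)=b^{-1}\int_0^u\int_{\bS}\psi\,d\tilde N'\,.
\]

\emph{Step 3: removing the random intensity.} For $\vartheta\in\RR$ put
\[
w_n(s)=\int\big(\exp(i\vartheta\psi_s(a)/b)-1-i\vartheta\psi_s(a)/b\big)\,Q(da)\,.
\]
By \eqref{e:T}, the integrals $\int_0^t|w_n|$ are bounded. Also
\[
\sup_s|w_n(s)|\le C\,\EE\big[1\wedge(X/b+\kappa_\infty(A)/k_n)^2\big]\to0\,.
\]
By Lemma~\ref{l:erg} and \eqref{e:forget}, $\int_0^tw_n(s)(\lambda'_s-\lambda_*)ds\to0$ in probability, and the same holds for $|w_n|$.

The process $\exp(i\vartheta M_n(u)-\int_0^uw_n(s)\lambda'_sds)$ is a local martingale. Stop it when $\int_0^u|w_n(s)|\lambda'_sds$ reaches $1+\lambda_*\sup_n\int_0^{t_n}|w_n|$. The stopped martingales are uniformly bounded, and the probability of stopping before $t$ tends to zero. It follows that
\[
\EE\exp(i\vartheta M_n(t))-\exp\Big(\lambda_*\int_0^tw_n(s)\,ds\Big)\to0\,.
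\]
The second term is the characteristic function of $(P_n-\EE P_n)/b$, where $P_n=\sum_{\Gamma_i\le t}\psi_{\Gamma_i}(A_i)$. Both sequences are centred with bounded variances, so their L\'evy distance tends to zero.

Finally, $\PP(P_n\ne\tilde S_n)\le\Pi^Z_n(L,\infty)$. Together with \eqref{e:trunc} and the shift invariance of $d$, this gives
\[
\limsup_{n\toi}\ \inf_{x\in\RR}\ d\big((S(t)-x)/b,\ \tilde S_n/b\big)\le C\limsup_{n\toi}\Pi_n^Z(L,\infty)\,.
\]
Let $L\toi$.
\end{proof}

\begin{remark}\rm
Steps 1 and 2 can be applied separately at finitely many times $u_jt_n$, $0<u_j\le1$. Step 3 applies to any linear combination of the resulting integrands. So the theorem also holds for finite dimensional distributions. We make no claim about convergence in a Skorohod topology.
\end{remark}

\subsection{Necessary and sufficient condition}

For excitatory models, condition \eqref{e:T} is forced by convergence and need not be assumed.

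\begin{thm}\label{t:iff}
Consider an excitatory model, for instance any model satisfying {\rm(C)}, and assume \eqref{e:infvar}. For arbitrary $t_n\toi$ and $b_n>0$, the following are equivalent.
\begin{itemize}
\item[(a)] $(S(t_n)-c_n)/b_n$ converges in distribution for some constants $c_n$.
\item[(b)] $(\tilde S_n-\tilde c_n)/b_n$ converges in distribution for some constants $\tilde c_n$.
\item[(c)] The measures $y^2(1+y^2)^{-1}\Pi_n(dy)$ converge weakly to a finite measure on $\RR$.
\end{itemize}
In that case the limits in {\rm(a)} and {\rm(b)} agree up to a shift. They are infinitely divisible, with the limit in {\rm(c)} as their Khintchine measure.
\end{thm}

\begin{proof}
The equivalence of (b) and (c), with the description of the limit, is the classical convergence criterion for infinitely divisible laws \citep[\S19]{GK}. By Theorem~\ref{t:main}, it remains to show that each of (a) and (c) implies \eqref{e:T}.

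\emph{Step 1: a lower bound on the response.} Let $s=(u-\ell)_+$. We have $\EE\,\omega(\xi_s(u-s))\le\Lambda\bar p(\ell)$ and $\EE\|\xi_s\|_\ell\le\Lambda\kappa\ell$. So we can fix $\ell$ and $M$, independently of $u$, such that $\xi_s(u-s)\le x_0$ and $\|\xi_s\|_\ell\le M$ with probability at least $1/2$. On this event, the conditional probability that $N$ has no point in $[s,u)$ is at least $\exp(-\nu\ell-M)$. Hence $\inf_u\PP(x_u\le x_0)>0$, and by \eqref{e:exc} there is $c_0\in(0,1]$ with
\begin{equation}\label{e:lower}
\EE\Delta_y(x_u)\ge c_0\,\omega(y)\,,\qquad u>0\,,\ y\ge0\,.
\end{equation}
By monotonicity $\chi_T\ge1$ on nonnegative fields, so \eqref{e:duh} gives $r_s\ge c_0\kappa_s$. Thus $Y_{n,s}\ge c_0Z_{n,s}$, and (c) implies \eqref{e:T}.

\emph{Step 2: large jumps.} Assume (a), and suppose that the second part of \eqref{e:T} fails. Along a subsequence there are $L_n\toi$ such that the sets
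\[
G_n=\{(s,z,a):s<t_n,\ z\le\nu,\ Z_{n,t_n-s}(a)>L_nb_n\}
\]
have measure $|G_n|\ge c$. Add a uniform point $(s,z,a)$ of $G_n$ to $\pi$, and call the new total claim amount $S^+$. By the Mecke formula, the new configuration has density $\pi(G_n)/|G_n|$ with respect to the law of $\pi$. These densities are bounded in $L^2$. Hence $(S^+-c_n)/b_n$ is tight, and so is $(S^+-S(t_n))/b_n$.

Condition on the added point. By monotonicity, $S^+-S(t_n)\ge f(a)+U$. Here $U$ is the sum of the claims $f\wedge b_n$ over the points of $\pi$ at times $u\in(s,t_n]$ whose height lies between $\phi(x_u)$ and $\phi(x_u+h_a(u-s))$. The compensator of $U$ is $\mu_n\Xi$, where
\[
\Xi=\int_s^{t_n}\Delta_{h_a(u-s)}(x_u)\,du\le\kappa_{t_n-s}(a)\,,\qquad\EE\,\Xi\ge c_0\kappa_{t_n-s}(a)
\]
by \eqref{e:lower}. Stopping when the sum exceeds $Mb_n$ gives $\mu_n\EE[\Xi;U\le Mb_n]\le(M+1)b_n$.

Now either $f(a)>L_nb_n/2$, or $\mu_n\kappa_{t_n-s}(a)>L_nb_n/2$. In the second case, the last three estimates give
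\[
\PP(U>Mb_n)\ge c_0-2(M+1)/L_n\,.
\]
Therefore $\liminf_n\PP(S^+-S(t_n)>Mb_n)\ge c_0$ for every $M$. This contradicts tightness.

\emph{Step 3: small jumps.} Let $I_n(b)$ be the integral in the first part of \eqref{e:T}, computed with the normalization $b$ in place of $b_n$ (also in $\mu_n$). It is continuous in $b$ and vanishes at infinity. Moreover, $I_n(\hat b)\ge(b/\hat b)^2I_n(b)$ for $\hat b\ge b$.

Suppose that $I_n(b_n)\toi$ along a subsequence. Choose $\hat b_n>b_n$ with $I_n(\hat b_n)=1$. Then $\hat b_n/b_n\toi$, so $(S(t_n)-c_n)/\hat b_n\to0$ in probability. By Step 2, condition \eqref{e:T} holds for $\hat b_n$. By Theorem~\ref{t:main}, the corresponding Poisson sums have a degenerate limit after centring, so their measures in (c) tend to zero. Since $Y_{n,s}\ge c_0Z_{n,s}$, this contradicts $I_n(\hat b_n)=1$.
\end{proof}

For models with inhibition, positive and negative responses can cancel. In that case we prove only the sufficient condition of Theorem~\ref{t:main}.

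\section{Total claim amount for special models}\label{s:app}

\subsection{Stable limits}

In many models, a claim exerts its influence within a time proportional to the size of that influence. We formulate this as follows.
\begin{itemize}
\item[\bf(D)] For each $\vep>0$ there is $C_\vep$ such that $\kappa_\infty(a)-\kappa_s(a)\le\vep\kappa_\infty(a)+C_\vep$ whenever $s\ge C_\vep\kappa_\infty(a)$.
\end{itemize}
We say that a measurable function $\hat r$ \emph{approximates} $r_\infty$ if, for each $\vep>0$, there is $C_\vep$ with $|\hat r-r_\infty|\le\vep\kappa_\infty+C_\vep$. For such a function put
\[
Y=X+\mu\,\hat r(A)\,,\qquad Z=X+\mu\,\kappa_\infty(A)\,,
\]
and let $Y_1,Y_2,\ldots$ be i.i.d.\ copies of $Y$.

\begin{thm}\label{t:stable}
Assume {\rm(L)} or {\rm(C)}, together with {\rm(D)}, \eqref{e:infvar} and $\mu<\infty$.
\begin{itemize}
\item[(i)] Suppose that $(Y_1+\cdots+Y_j-d_j)/a_j\cid G_\alpha$, a nondegenerate $\alpha$-stable variable. Suppose also that the model is excitatory, or that $\alpha<2$ and $\PP(Z>x)=O(\PP(|Y|>x))$. Then, for some $c_t$,
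\[
\frac{S(t)-c_t}{a_{\lfloor\lambda_*t\rfloor}}\cid G_\alpha\,,\qquad t\toi\,.
\]
If $\alpha>1$ and $d_j=j\EE Y$, one can take $c_t=\EE S(t)$. If moreover $\int_0^t\bar p=o(a_{\lfloor t\rfloor})$, one can take $c_t=\lambda_*\mu t$.
\item[(ii)] Conversely, suppose that the model is excitatory and that $(S(t)-c_t)/b_t$ has a nondegenerate limit as $t\toi$, for some $b_t,c_t$. Then the limit is stable and $Y$ belongs to its domain of attraction.
\end{itemize}
\end{thm}

\begin{proof}
Let (T$^*$) be condition \eqref{e:T} with $\Pi^Z_n$ replaced by $t_n\PP(Z/b_n\in\cdot\,)$. It implies \eqref{e:T}, since $Z_{n,s}(A)\le Z$. Conversely, assume \eqref{e:T}. Then $\mu_n\to\mu$ and $t_n/b_n^2\to0$ by \eqref{e:small}. Since $\kappa<\infty$,
\begin{equation}\label{e:rare}
t_n\PP(\kappa_\infty(A)>xt_n)\to0\,,\qquad x>0\,.
\end{equation}
For $s\ge t_n/2$, condition (D) gives $\kappa_\infty(A)\le2\kappa_s(A)+C$ outside such an event. So (T$^*$) holds.

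Assume (T$^*$). By \eqref{e:tail},
\[
|r_s-r_\infty|\le\bar\rho(s/2)\kappa_\infty+\chi_*(\kappa_\infty-\kappa_{s/2})\,.
\]
Hence, for large $n$ and $s\ge\vep t_n$, we have $|Y_{n,s}(A)-Y|\le C\vep Z+C_\vep$ outside an event as in \eqref{e:rare}. For all $s$, the difference is at most $C(Z+1)$. By (T$^*$), $\limsup_nt_n\EE[1\wedge(\vep Z/b_n)^2]\to0$ as $\vep\to0$. We conclude that
\[
\int_0^{t_n}\EE\big[1\wedge(Y_{n,s}(A)-Y)^2/b_n^2\big]\,ds\to0\,.
\]
So, up to constants and an error $o_P(b_n)$, the sum $\tilde S_n$ is a compound Poisson sum with rate $\lambda_*$ and jumps $Y$. Since $\EE|Y|<\infty$ and $\sqrt{t_n}=o(b_n)$, the Poisson number of terms can be replaced by $\lfloor\lambda_*t_n\rfloor$. By Theorem~\ref{t:main}, $S(t_n)$ and $Y_1+\cdots+Y_{\lfloor\lambda_*t_n\rfloor}$ have the same limit laws under the normalization $b_n$.

In (ii), condition (T$^*$) holds along every sequence $t_n\toi$ by the proof of Theorem~\ref{t:iff}, and the claim follows. In (i), take $b_t=a_{\lfloor\lambda_*t\rfloor}$. In the excitatory case, $r_\infty\ge c_0\kappa_\infty$ gives $Z\le C(|Y|+1)$, and so $\EE Y^2=\infty$. In both cases, the standard truncated moment estimates for domains of attraction \citep[Section XVII.5]{Fel} give (T$^*$). This proves the convergence.

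For $\alpha>1$, the same estimates give
\[
\lim_{L\toi}\limsup_{t\toi}\ t\,b_t^{-1}\EE(Z-Lb_t)_+=0\,.
\]
With $S'$ as in the proof of Theorem~\ref{t:main}, \eqref{e:forget} yields
\[
\EE|S(t)-S'|\le\Lambda t\,\EE(X-Lb_t)_++\mu\chi_*\Lambda t\,\eta_k\le Ct\,\EE(Z-Lb_t)_+\,.
\]
For fixed $L$, the variables $S'/b_t$ have bounded variances. Hence $(S(t)-\EE S(t))/b_t$ is uniformly integrable. As $\EE G_\alpha=0$, we can take $c_t=\EE S(t)$. Finally, Lemma~\ref{l:erg} gives $|\EE S(t)-\lambda_*\mu t|\le\mu\int_0^t\delta\le C\int_0^t\bar p$.
\end{proof}

For the linear model, $r_\infty=\kappa_\infty/(1-\kappa)$ and $\lambda_*=\nu/(1-\kappa)$. Then $Y$ is the variable that governs the tail of a cluster in \citet[Section 5.3]{BWZ}.

\subsection{Monotone kernels}

When the kernel is monotone, the process has time to reach equilibrium at each level of a slowly fading field. This leads to a formula for the response. We identify $y\in\RR$ with the constant field.

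\begin{prop}\label{p:adiab}
Suppose that $h_a$ is monotone for every $a$. Assume {\rm(C)}, or assume {\rm(L)} and that $\phi$ has finite limits at $\pm\infty$. Then $m(y)=\lim_{T\toi}V_T(y)/T$ exists, $m(0)=\lambda_*$, and
\[
\hat r(a)=\int_0^\infty\big(m(h(u,a))-m(0)\big)\,du
\]
approximates $r_\infty$.
\end{prop}

\begin{proof}
Put $G(u,y)=\EE[\Delta_y(x_u)\chi_\infty(\xi_u+y)]$. Use Lemma~\ref{l:kink}, \eqref{e:chi} and \eqref{e:forget2} with $k=\infty$. They give
\[
|G(s+u,y)-G(u,y)|\le\delta_1(u)\,\omega(y)
\]
for a bounded function $\delta_1$ vanishing at infinity. So $G(u,y)$ converges as $u\toi$. By \eqref{e:duh}, $m(y)$ exists and the limit equals $m(y)-m(0)$.

Fix $\vep>0$, and take $M\ge1$ and $\ell$ large. Write $g=h_a$. Let $u_1$ be the supremum of the times at which $|g|>M$, with $u_1=0$ if there are none. Note that $u_1\le\kappa_\infty(a)/\omega(1)$. With $g_1=g\1_{(0,u_1)}$ and $g_2=g-g_1$,
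\[
r_\infty(a)=R_\infty(0,g_2)+R_\infty(g_2,g_1)\,.
\]
Call an error \emph{small} if it is at most $C\vep\kappa_\infty(a)$ plus a constant independent of $a$.

By \eqref{e:duh} and \eqref{e:chi}, the first term differs from $\int_{u_1}^\infty(m(g(u))-m(0))du$ by at most
\[
\int_{u_1}^\infty\omega(g(u))\big(\delta_1(u)+2\bar\rho(\ell)+2\chi_*\|\theta_ug-g(u)\|_\ell\big)\,du\,.
\]
This is small. Indeed, $\omega(g)\le\omega(M)$ on the range of integration, and monotonicity gives $\int_{u_1}^\infty\|\theta_ug-g(u)\|_\ell\,du\le C\ell^2M$.

By \eqref{e:tail} and \eqref{e:lip}, the second term equals $V_{u_1+\ell}(g_1)-V_{u_1+\ell}(0)$ up to a small error. By Lemma~\ref{l:erg}, $V_{u_1+\ell}(0)-m(0)u_1$ is small. It remains to show that
\begin{equation}\label{e:strong}
V_{u_1+\ell}(g_1)-\int_0^{u_1}m(g(u))\,du\qquad\text{is small.}
\end{equation}

Suppose first that $\phi$ has finite limits. The intensity is then bounded, so the variables $x^e_u-e(u)$ are tight, uniformly in $e$ and $u$. For large $M$, both $\EE\lambda^{g_1}_u$ and $m(g(u))$ are therefore within $\vep$ of $\phi(\pm\infty)$ for $u<u_1$, according to the sign of $g$. This gives \eqref{e:strong}.

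Under (C), we have for $x,y\ge0$
\[
\phi(y)+c_\phi x\le\phi(y+x)\le\phi(y\vee M)+\omega_M(x)\,.
\]
These bounds give linear renewal inequalities for the mean intensity. In the notation of \eqref{e:kM}, and for $\ell$ large, they yield
\[
\Big(\frac1{1-\kappa^{(\infty)}}-\vep\Big)\int_0^{u_1}\phi(g)\le V_{u_1+\ell}(g_1)\le\frac{\int_0^{u_1}\phi(g)+\ell\phi(M)}{1-\kappa^{(M)}}\,.
\]
In the same way,
\begin{equation}\label{e:mlarge}
\frac{\phi(y)}{1-\kappa^{(\infty)}}\le m(y)\le\frac{\phi(y)}{1-\kappa^{(M)}}\,,\qquad y\ge M\,.
\end{equation}
Since $\int_0^{u_1}\phi(g)\le C\kappa_\infty(a)$, \eqref{e:strong} follows from \eqref{e:kM}.
\end{proof}

\subsection{Saturation}

Let the claims be bounded, let $A>0$ satisfy $\PP(A>x)\sim cx^{-\tau}$, and let
\[
h(u,a)=a(1+u)^{-\beta}\,,\qquad\beta>1\,.
\]
Take $\phi$ concave and nondecreasing with $\phi(x)\sim Cx^\gamma$ as $x\toi$, where $0\le\gamma<1$ and $\gamma\beta\ne1$. Then $\kappa_\infty(a)$ is of order $a^{\max(\gamma,1/\beta)}$ for large $a$, and it has tail index
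\[
\alpha=\frac{\tau}{\max(\gamma,1/\beta)}\,.
\]
Condition (C) holds exactly when $\alpha>1$. Condition (D) holds because, for large $a$,
\[
\kappa_\infty(a)-\kappa_s(a)\le Cas^{1-\beta}\le C\kappa_\infty(a)^\beta s^{1-\beta}\,.
\]
By \eqref{e:mlarge} and a change of variables, as $a\toi$,
\[
\hat r(a)\sim\begin{cases}
a^{1/\beta}\displaystyle\int_0^\infty\big(m(w^{-\beta})-m(0)\big)\,dw\,,&\gamma\beta<1\,,\\[2ex]
\phi(a)/(\gamma\beta-1)\,,&\gamma\beta>1\,.
\end{cases}
\]
The integral is finite, and it is positive by \eqref{e:lower}. For $1<\alpha<2$, Theorem~\ref{t:stable} shows that $(S(t)-\EE S(t))/t^{1/\alpha}$ converges to an $\alpha$-stable law totally skewed to the right. For $\alpha>2$, the limit is Gaussian by Proposition~\ref{p:clt}.

The index thus depends on the marks, the rate function and the decay of the kernel. For example, take $\phi$ bounded, $\tau=3/4$ and $\beta=2$. The marks have infinite mean, the claims and the intensity are bounded, and the limit is $3/2$-stable.

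\subsection{Inhibition}

Keep the claims and marks of the previous example, and take
\[
\phi(x)=(\nu+\min(x,0))_+\,,\qquad h(u,a)=-a(1+u)^{-\beta}\,.
\]
Assume $1<\tau\beta<2$ and $\kappa<1/2$. Then (L) and (D) hold, and $\chi_T\ge2-\chi_*>0$. By \eqref{e:duh}, $m(y)\le m(0)$ for $y<0$, while $m(y)=0$ for $y\le-\nu$. Hence
\[
\hat r(a)\sim-a^{1/\beta}\int_0^\infty\big(m(0)-m(-w^{-\beta})\big)\,dw\,,
\]
with a positive integral. By Theorem~\ref{t:stable}, $(S(t)-\EE S(t))/t^{1/(\tau\beta)}$ converges to a $\tau\beta$-stable law totally skewed to the \emph{left}, although no claim is negative.

\subsection{Rectified model with a signed kernel}

Let $\phi(x)=(\nu+x)_+$ and $h(u,a)=ah_0(u)$. Here $A>0$ has an atomless law, and $h_0$ may change sign, with $\EE A\int|h_0|<1$. Then (L) and (D) hold. By contraction, the equation
\[
U=h_0+\EE A\,(h_0*U_+)
\]
has a unique integrable solution $U$.

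Apply Lemma~\ref{l:pert} with $e=h_a$ and the deterministic intensity $\hat\lambda=aU_+$. Then $\EE\hat\xi_u(0)=aU(u)$ and $|\beta_u|\le\nu+|\hat\xi_u(0)-aU(u)|$. The law of large numbers and dominated convergence give $\int_0^T\EE|\beta_u|du=o(a)$ as $a\toi$. Hence $r_T(a)/a\to\int_0^TU_+$. By \eqref{e:tail}, the function $\hat r(a)=a\int_0^\infty U_+$ approximates $r_\infty$.

Unless $h_0\le0$ almost everywhere, we have $\int U_+>0$, and for $\mu<\infty$ the variable
\[
Y=X+\mu A\int_0^\infty U_+(u)\,du
\]
is comparable to $Z$. If $Y$ is regularly varying with index $\alpha\in(1,2)$, Theorem~\ref{t:stable} gives an $\alpha$-stable limit for $S(t)$, with no condition on the decay of $h_0$ beyond integrability.

\end{document}
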